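\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\arccot}{arccot}

\title{The supremal spectral gap of quantum graphs with many cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a discrete graph, we ask how large the spectral gap of a quantum graph of unit length with this topology can be. Band and L\'evy conjectured that the supremum is always attained by an equilateral stower or an equilateral mandarin. We prove this for all leafless graphs whose first Betti number $\beta$ exceeds an absolute constant. The supremum equals $\pi(\beta+1)$ if the vertices can be divided into two induced trees, and it equals $\pi\beta$ otherwise. In particular it is NP-hard to compute. For the same range of $\beta$ we prove the conjecture for graphs with one leaf or with at least four leaves. It does not extend to graphs with two leaves.
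\end{abstract}

\maketitle

\section{Introduction}

The spectral gap of a compact quantum graph governs the rate at which diffusion on the graph approaches equilibrium. Once the total length is normalized, the gap is determined by the underlying discrete graph and by the way the length is shared among the edges. Band and L\'evy \cite{BL} proposed to fix the former, to optimize over the latter, and to identify the optimal graphs. The current paper solves their maximization problem for all but finitely many leafless topologies.

Lower bounds came first. Nicaise \cite{Nic} showed that the interval has the smallest gap, and Friedlander \cite{Fri} treated the higher eigenvalues. The infimum for each individual topology was found in \cite{BL}. In the opposite direction, Kennedy, Kurasov, Malenov\'a and Mugnolo \cite{KKMM} proved that $k_1\le\pi E$ for a graph of unit length with $E$ edges. Band and L\'evy solved the maximization problem for trees and for certain graphs glued at a vertex, and they conjectured the general answer, which is \eqref{eq:conj} below. Ariturk \cite{Ari} computed the supremum for $K_4$, and for graphs without loops and leaves which become trees when one vertex is deleted. Berkolaiko, Kennedy, Kurasov and Mugnolo \cite{BKKM} proved $k_1\le\frac\pi2(3\beta+E_l)$, where $\beta$ is the first Betti number and $E_l$ is the number of leaves. To our knowledge this is the best published bound in these terms. It exceeds the conjectured value by about $\pi\beta/2$. Among works of a different scope we mention Pl\"umer's bounds for embedded graphs \cite{Plu} and Cao's description of extremal metrics \cite{Cao}.

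\subsection{Discrete graphs}

Let $\G$ be a finite connected graph with $V$ vertices and $E$ edges, so that $\beta=E-V+1$. Loops and parallel edges are allowed, and they count as cycles. If the vertices are divided into two sets, each inducing a connected subgraph, the edges between the sets form a \emph{bond}. The size $B$ of a largest bond is at most $\beta+1$. Equality holds exactly when the vertices can be divided into two induced trees. Such graphs are called \emph{dual Hamiltonian} \cite{Jae}, or Yutsis graphs. For $\beta\ge2$ this property is not affected by inserting or suppressing vertices of degree two, or by attaching trees. If contracting a forest in $\G$ gives a dual Hamiltonian graph, then $\G$ is dual Hamiltonian.

\subsection{Quantum graphs and supremizers}

Assigning lengths $l_e$ to the edges gives a metric graph $\Gamma$ of total length $L$. We consider the operator $-d^2/dx^2$ with Neumann vertex conditions, namely continuity and a vanishing sum of outgoing derivatives \cite{BK}. Its first positive eigenvalue is denoted by $k_1^2$, and we put
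\[
k^*(\G):=\sup L\,k_1(\Gamma),
\]
the supremum being over all edge lengths. Edges of length zero are contracted, and $k_1$ is continuous in this limit \cite{BLS}. A metric graph attaining $k^*(\G)$ is a \emph{supremizer}. The first two examples are from \cite{BL}, and we take $\beta\ge2$ in all three.

\begin{example}[Stower]\label{ex:stower}
Contract a spanning tree of $\G$, except for its leaves. Give length $\pi$ to the $\beta$ resulting loops and length $\pi/2$ to the leaves. This equilateral stower has $k_1=1$, so $k^*(\G)\ge\pi(\beta+E_l/2)$. A stower without leaves is a flower.
\end{example}

\begin{example}[Mandarin]\label{ex:mandarin}
Contract both sides of a largest bond and give length $\pi$ to its edges. This equilateral mandarin has $k_1=1$, so $k^*(\G)\ge\pi B$.
\end{example}

The conjecture in the summary of \cite{BL} is that one of these two is a supremizer:
\begin{equation}\label{eq:conj}
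k^*(\G)=\pi\max\{\beta+E_l/2,\ B\}.
\end{equation}
Some restriction on the leaves is needed.

\begin{example}[Mandarin with two leaves]\label{ex:two}
Join $u$ to $v$ by $\beta$ edges of length $\pi$. Add a path $u,w,v$ and attach one leaf at $u$ and one at $w$. Give these four edges the length $\arctan\sqrt2$. We check in Section \ref{sec:leaves} that $k_1\ge1$, whereas $L=\pi\beta+4\arctan\sqrt2>\pi(\beta+1)$.
\end{example}

\section{Main Results}

\subsection{Supremizers of leafless graphs (Sections \ref{sec:tools}--\ref{sec:reduction})}

\begin{thm}\label{thm:main}
There is an absolute constant $\beta_0$ such that every leafless graph $\G$ with $\beta\ge\beta_0$ satisfies
\[
k^*(\G)=\begin{cases}\pi(\beta+1)&\text{if $\G$ is dual Hamiltonian,}\\ \pi\beta&\text{otherwise.}\end{cases}
\]
The equilateral mandarin is a supremizer in the first case and the equilateral flower is one in the second.
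\end{thm}

Up to vertices of degree two, only finitely many leafless graphs have $\beta<\beta_0$. The substance of the theorem is its second case. Whenever some choice of lengths beats the flower, by however little, the graph divides into two induced trees.

The bonds of a plane graph are the cycles of its dual, and recognizing dual Hamiltonian cubic graphs is NP-complete \cite{VBFM}. This gives the following.

\begin{cor}
A leafless plane graph with $\beta\ge\beta_0$ has $k^*(\G)>\pi\beta$ if and only if its dual is Hamiltonian. Computing $k^*(\G)$ with an error smaller than $\pi/2$ is NP-hard, even for cubic graphs.
\end{cor}

\subsection{Supremizers of graphs with leaves (Section \ref{sec:leaves})}

\begin{thm}\label{thm:leaves}
Let $\G$ have $\beta\ge\beta_0$ and $E_l\ge1$.
\begin{enumerate}
\item If $E_l\ge4$, or if $\G$ is not dual Hamiltonian, then $k^*(\G)=\pi(\beta+E_l/2)$.
\item If $E_l=1$ and $\G$ is dual Hamiltonian, then $k^*(\G)=\pi(\beta+1)$.
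\item If $E_l=2$, then $k^*(\G)\le\pi\beta+4\arctan\sqrt2$, with equality if $\G$ can be contracted to the graph of Example \ref{ex:two}.
\item If $E_l=3$, then $k^*(\G)\le\pi(\beta+\frac32)+0.22$.
\end{enumerate}
\end{thm}

The proof of Theorem \ref{thm:main} has two parts. Section \ref{sec:two} treats graphs with two distinguished vertices $u,v$, on which test functions need only satisfy $f(u)=-f(v)$. A positive solution of the eigenvalue equation defines two trees there, and we show that superfluous cycles produce forbidden test functions. Section \ref{sec:reduction} shows that a large graph which beats the flower reduces to this situation. The reduction has a small error, and Section \ref{sec:two} is made quantitative in order to absorb it.

\section{Angles and test functions}\label{sec:tools}

For real $f\in H^1(\Gamma)$ put $Q(f)=\int(f'^2-f^2)$. Then $k_1>1$ if and only if
\begin{equation}\label{eq:index}
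\text{there is no two-dimensional space on which }Q\le0.
\end{equation}
A function on a contraction of $\Gamma$ lifts to a function which is constant on the contracted parts. Lifting does not increase $Q$, so \eqref{eq:index} passes to contractions. See \cite{Surg} for surgery of this kind. The angles used below are Pr\"ufer angles, and a related bookkeeping at the vertices appears in \cite{AB}.

The \emph{deficit} of an edge of length $l_e<\pi$ is $\phi_e=\pi-l_e$. The minimum of $Q$ on this edge, given the end values $f_0,f_1$, is
\begin{equation}\label{eq:edge}
Q_e=\tfrac12\tan\tfrac{\phi_e}2\,(f_0-f_1)^2-\tfrac12\cot\tfrac{\phi_e}2\,(f_0+f_1)^2
=-\cot\phi_e\,(f_0^2+f_1^2)-\frac{2f_0f_1}{\sin\phi_e}.
\end{equation}
Functions given only at the vertices are extended by these minimizers. Note that $Q_e\le0$ if $e$ is a loop, and also if $\phi_e\le\pi/2$ and $f_0f_1\ge0$.

We call an angle \emph{acute} if it lies in $[0,\pi/2)$ and \emph{obtuse} if it exceeds $\pi/2$. A \emph{stub} of acute angle $\gamma$ at a vertex $x$ is an additional term $\tan\gamma\,f(x)^2$ in the form.

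\begin{lem}\label{lem:ext}
In a graph with stubs, declare some vertices fixed. Give every half-edge a nonnegative angle, so that the two angles of each edge $e$ add up to $\phi_e$. Assume that the angles at fixed vertices are acute, and that at any other vertex the angles, including those of stubs, add up to at most $\pi$. Then every $f$ on the fixed vertices has an extension for which the edges and stubs contribute at most
\[
\sum_{x\ \mathrm{fixed}}\ \sum_{\gamma\ \mathrm{at}\ x}\tan\gamma\,f(x)^2 .
\]
If leaving a vertex $y$ along obtuse half-edges leads to a fixed vertex $x$, then $f(y)=\kappa_yf(x)$, where $\kappa_y\in(0,1]$ depends only on the angles. Otherwise $f(y)=0$.
\end{lem}

\begin{proof}
Each vertex and each edge has at most one obtuse angle. Work outwards from the fixed vertices. From a vertex $x$ already reached, continue along each half-edge of acute angle $\gamma$ by $f(x)\cos(\gamma+\xi)/\cos\gamma$, until this function vanishes or the edge ends. Put $f=0$ elsewhere.

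If the opposite angle $\gamma'$ is not obtuse, the pieces from the two ends do not overlap, because $l_e=(\frac\pi2-\gamma)+(\frac\pi2-\gamma')$. If it is obtuse, we reach the other end $y$ with $-f'/f=\tan(\pi-\gamma')$. Integration by parts leaves at $y$ the term $f(y)^2\bigl(\sum\tan\gamma_i-\tan(\pi-\gamma')\bigr)$, where $\gamma_i$ are the other angles at $y$. This is nonpositive since $\tan$ is superadditive.
\end{proof}

In particular an edge may be \emph{cut}, that is, estimated from above by two stubs whose angles add up to $\phi_e$. A \emph{tripod} is a vertex of degree three together with its three edges, and its deficit is $\Phi=\sum\phi_e-\pi$. By the lemma, a tripod may be cut into three stubs at its outer ends, provided their angles add up to $\Phi$ and none exceeds the deficit of its edge.

We also use the Riccati inequality. On an interval $[0,l]$,
\begin{equation}\label{eq:ric}
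R'\le1+R^2,\quad f'=-Rf\qquad\Longrightarrow\qquad Q(f)\le R(0)f(0)^2-R(l)f(l)^2,
\end{equation}
because $(Rf^2)'\le(1-R^2)f^2$.

A \emph{lasso} consists of a cycle of length $\ell$ and a stem of length $s\ge0$, which joins a vertex $u$ to a point $z$ of the cycle. For a point $p$ of the cycle let $l_1\le l_2$ be the lengths of the two arcs from $z$ to $p$. For $p$ on the stem put $l_1=0$ and $l_2=\ell$.

\begin{lem}\label{lem:lasso}
If $l_1<\pi/2$ and $l_2<\pi$, there are acute $Y\le X\le\ell/2$ with $X+Y=l_2$ for which the following hold.
\begin{enumerate}
\item If $Y+s<\pi/2$, some $f>0$ has $Q(f)\le-(\tan X+\tan l_1)f(p)^2-\tan(Y+s)f(u)^2$.
\item If $p$ is on the cycle and $l_1+s<\pi/2$, some $f>0$ has
\[Q(f)\le-\tan Y\,f(p)^2-\bigl(\tan X+\tan(l_1+s)\bigr)f(u)^2.\]
\end{enumerate}
On any lasso the following holds as well.
\begin{enumerate}
\item[(3)] If $R_i\ge0$ and $\sum2\arctan(R_i/2)<\ell$, then for any points $x_i$ some $f>0$ has $Q(f)+\sum R_if(x_i)^2<0$.
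\end{enumerate}
\end{lem}

\begin{proof}
By continuity there is $Y\in[0,l_2/2]$ such that $X=l_2-Y$ satisfies $\cos X=\cos Y\cos l_1$. Then $X$ is acute and $X\le Y+l_1$, so $X\le\ell/2$. On the long arc take $\cos\xi$ for $-Y\le\xi\le X$. On the short arc take $\cos Y\cos\xi$ for $0\le\xi\le l_1$. This function is continuous on the cycle, and its form equals $-\tan Y\,f^2$ at one end of the arcs plus $-(\tan X+\tan l_1)f^2$ at the other. Either end may be taken as $z$.

Apply \eqref{eq:ric} on the stem, oriented away from $u$, and let $\zeta$ be the distance to $z$. For (2) take $R=-\tan X-\tan(l_1+\zeta)$. For (1) take $R=-\tan(Y+\zeta)$, and if $p$ is on the stem subtract $\tan X$ between $p$ and $z$.

For (3) take $f$ constant on the stem, which moves the points $x_i$ of the stem to $z$. On the cycle take the positive ground state of the form. If its eigenvalue were nonnegative, $\arctan(f'/f)$ would decrease at a rate of at least one, with upward jumps of at most $2\arctan(R_i/2)$. It could not return to its initial value.
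\end{proof}

\subsection*{The angles of a positive solution}

Let $H$ be a metric graph with a set of \emph{terminals} which meets every component. Assume that $Q$ is positive definite on the functions vanishing at the terminals. In particular all edges are shorter than $\pi$. Let $g$ solve $-g''=g$, with $g=1$ at the terminals and Neumann conditions elsewhere. Testing against the negative part of $g-1$ shows that $g\ge1$.

For a half-edge of $e$ at $x$ define $\gamma_e(x)\in(0,\pi)$ by $\cot\gamma_e(x)=g'/g$, with the outgoing derivative. The two angles of $e$ add up to $\phi_e$. Let $\sigma_x$ be the sum of the angles at $x$, minus $\pi$ if $x$ is not a terminal. Then
\begin{equation}\label{eq:total}
\sum_e\phi_e-\pi\,\#\{\text{non-terminal vertices}\}=\sum_x\sigma_x .
\end{equation}

At a non-terminal vertex $\sum\cot\gamma=0$, so the largest angle is at least $\pi/2$. Choose a half-edge with this angle as the \emph{parent} half-edge. Along it $g$ strictly decreases, so the parent edges form a forest $F$ rooted at the terminals. A half-edge is a \emph{descent} if it is a parent or is obtuse. All other half-edges, including those at terminals, are \emph{ascents}. For a descent write $a=\pi-\gamma$, which equals $l_e$ plus the angle at the other end. At a non-terminal vertex,
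\begin{equation}\label{eq:kirch}
\sum_{\text{descents}}\cot a=\sum_{\text{ascents}}\cot\gamma .
\end{equation}

\begin{lem}\label{lem:slack}
Let $x$ be a non-terminal vertex of degree at least two with $h$ descents, and let $\gamma_0$ be any of its ascents. Then
\[
\sigma_x\ge(h-1)\frac\pi2+\sum_{\mathrm{ascents\ at\ }x}\gamma-\gamma_0 .
\]
If all non-terminal degrees are at least three, then \eqref{eq:total} is at least half the sum of all ascents. Hence it is at least $\frac12\sum_{\phi_e<\pi/2}\phi_e$.
\end{lem}

\begin{proof}
By \eqref{eq:kirch} an ascent exists, and by subadditivity of $\arctan$ we have $\sum(\frac\pi2-a)\ge\frac\pi2-\gamma_0$. Insert this in $\sigma_x=(h-1)\pi-\sum a+\sum\gamma$. For the second claim let $\gamma_0$ be the smallest ascent, and note that $h\ge2$ if it is the only one.
\end{proof}

\section{Graphs with two terminals}\label{sec:two}

In this section $H$ is a metric graph with two terminals $u\ne v$. Every component contains a terminal, and all other vertices have degree at least three. We say that $H$ \emph{splits} if its vertices can be divided into two induced trees, one containing $u$ and the other $v$. Put
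\[
d=\sum_e\phi_e-\pi(V-2),\qquad K=120,\qquad\eps=10^{-4}.
\]
Let $\Sigma$ be the sum of those deficits which are smaller than $\pi/2$, omitting the $K$ largest of them.

\begin{prop}\label{prop:two}
Let $P\ge-\eps\Sigma$ and $\eta=\eps(\Sigma+P_+)^3$. Assume that $d+P<\pi$ and that
\begin{equation}\label{eq:pos}
Q(f)+(P+\eta)f(u)^2>0\qquad\text{for all $f\ne0$ with }f(u)=-f(v).
\end{equation}
Then $H$ splits.
\end{prop}

We keep these assumptions for the rest of the section.

\subsection{The forest}

By \eqref{eq:pos} the construction of Section \ref{sec:tools} applies. The forest $F$ consists of two trees $T_u$ and $T_v$. Let $D(x)$ be the distance in $F$ from $x$ to its terminal. We say that $y$ is \emph{beyond} $x$ if the path from $y$ to its terminal contains $x$, allowing $y=x$.

We have $d=\sum\sigma_x\ge\Sigma/2$, so $d<4$. Moreover,
\begin{equation}\label{eq:star}
\text{$d$ is smaller than $\pi$ plus half the sum of all ascents, even if six ascents are omitted.}
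\end{equation}
Otherwise we would have $d\ge\pi+\Sigma/2\ge\pi-P$. Call a vertex a \emph{peak} if it has more than one descent.

\begin{lem}\label{lem:forest}\
\begin{enumerate}
\item There is at most one peak $w$, and it has exactly two descents.
\item If there is a peak $w$, any two ascents at distinct vertices other than $w$ add up to less than $\pi/2$.
\item Every $x$ has $D(x)<\pi/2$. Every angle at $x$ exceeds $D(x)$, except possibly the ascent of a peak of degree three.
\end{enumerate}
\end{lem}

\begin{proof}
Claims (1) and (2) follow from Lemma \ref{lem:slack} and \eqref{eq:star}. In (2) we choose $\gamma_0$ different from the given ascents.

We prove (3) by induction away from the terminals. If $x$ is not a peak, \eqref{eq:kirch} shows that its ascents are at least the value $a$ of its parent half-edge, and $a>D(x)$ by induction. At the peak let the descents have values $a\le a'$, so that $a>D(w)$. By the convexity of $\cot$, numbers in $(0,\pi/2]$ satisfy
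\begin{equation}\label{eq:convex}
\gamma<a\le a',\quad\cot\gamma+\cot\gamma'\le\cot a+\cot a'\qquad\Longrightarrow\qquad\gamma+\gamma'\ge a+a'.
\end{equation}
Suppose $w$ has two ascents $\gamma,\gamma'$ with $\gamma<a$. Then $\sigma_w$ is at least $\pi$ plus its other ascents, contrary to \eqref{eq:star}.

It remains to restart the induction when $w$ has a single ascent $\gamma_0$, lying on an edge of length $l$ to a child $x$. Let $\gamma,\gamma'$ be two ascents at $x$. From $\cot\gamma+\cot\gamma'\le\cot(\gamma_0+l)$ and convexity we get
\[
\cot(\gamma-l)+\cot\gamma'\le\cot\gamma_0=\cot a+\cot a'.
\]
The sum $\sigma_w+\sigma_x$ equals $\pi-a-a'+(\gamma-l)+\gamma'$ plus the other ascents at $x$. So \eqref{eq:convex} and \eqref{eq:star} force $\gamma\ge a+l>D(x)$.
\end{proof}

An edge outside $F$ is a \emph{chord} if its ends are in the same tree, and a \emph{rung} otherwise. By the lemma, such an edge with ends $x,y$ satisfies
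\begin{equation}\label{eq:depth}
\phi_e>D(x)+D(y).
\end{equation}
There is one possible exception. It occurs when the peak $w$ has degree three and its ascent lies on an edge $j\notin F$. Let $e_1,e_2$ be the other edges at $w$, with $e_1$ the parent edge. Let $x_1,x_2,y$ be the other ends of $e_1,e_2,j$. The tripod at $w$ has deficit $\Phi=\sigma_w+\gamma_{e_1}(x_1)+\gamma_{e_2}(x_2)+\gamma_j(y)$, so
\begin{equation}\label{eq:tripod}
\Phi>\tfrac\pi2+D(x_1)+D(x_2)+D(y),\qquad\phi_{e_i}>\tfrac\pi2+D(x_i),\qquad\phi_j>D(y).
\end{equation}
We distinguish three situations.
\begin{itemize}
\item[(a)] $x_1$ and $x_2$ are in different trees. We remove $w$ from $F$ and speak of a \emph{crossing tripod}.
\item[(b)] $x_1,x_2,y$ are in the same tree. We remove $w$ from $F$ and speak of an \emph{inner tripod}.
\item[(c)] $x_1,x_2$ are in one tree and $y$ is in the other. We leave $w$ in $F$, so that $e_2$ is a chord and $j$ is a rung.
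\end{itemize}
In (a) and (b) the three edges of the tripod do not count as chords or rungs. Chords, rungs and the tripod are called \emph{links}. In all cases $d$ equals the total deficit of the links minus the length of $F$.

\subsection{Distributing the deficits}\label{ss:scheme}

All our test functions are built by the following scheme. A few links are kept, and they make a negative contribution to $Q$. The other links are estimated from above by means of their deficits.

\emph{The frame.} We keep one chord, or one chord in each tree, or the inner tripod. The \emph{frame} consists of the kept links and the paths from their ends to the terminals. Every other chord with $\phi_e\ge\pi/2$ is \emph{collapsed}. This means that we contract the path of $F$ joining its ends, and subtract the length of this path from the deficit recorded for the chord. The chord becomes a loop. The formula for $d$ and the inequalities \eqref{eq:pos}, \eqref{eq:depth} and \eqref{eq:tripod} remain valid. All lengths are measured after collapsing. By \eqref{eq:depth}, a kept chord gives a lasso with
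\begin{equation}\label{eq:short}
\ell+2s<\pi.
\end{equation}

\emph{Payments.} The length of each forest edge outside the frame is paid out of the deficits, by ends of links beyond that edge. There are always at least two such ends. An end at $x$ pays at most $D(x)$.

A few ends will be declared \emph{exempt}, and they pay nothing. In situation (c) the end of $j$ at $w$ is always exempt; here $w$ lies on the frame or carries a collapsed loop. For each exempt end at a non-terminal vertex outside the frame, choose a non-exempt end beyond that vertex. A link is \emph{special} if it is kept, is collapsed, is the tripod, has an exempt or a chosen end, or is singled out below. By Lemma \ref{lem:slack} at most six chords have $\phi_e\ge\pi/2$, so there are at most $20$ special links.

A forest edge is paid by a non-exempt special end beyond it if there is one. Otherwise it is paid by two ends in equal shares. The \emph{net} of a link is its deficit minus its payments. By \eqref{eq:depth} and \eqref{eq:tripod} all nets are positive, and a non-special link retains at least half of its deficit.

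\emph{Small links.} The non-special links, except the $100$ with the largest deficits, are \emph{small}. Let $\delta$ be their largest deficit and $\rho$ their total net, both zero if there are none. Then $\delta\le0.08$ and $\rho\ge\Sigma/2$. The remaining non-special links have total net at least $50\delta$. Put $t=\rho+P$. Then
\begin{equation}\label{eq:t}
\rho+P_+\le(1+4\eps)t,\qquad\eta\le125\,\eps t^3 .
\end{equation}
Let $\nu$ be the total net of the links which are neither kept nor small. The assumption $d+P<\pi$ now reads
\begin{equation}\label{eq:budget}
\nu+t<\Lambda,
\end{equation}
where $\Lambda$ is the length of the frame if it has one cycle, and this length minus $\pi$ if it has two independent cycles.

\emph{The modified form.} Replace each small link, and each chord that is not kept, by two stubs whose angles are the payments of its ends. Call the resulting form $\tilde Q$. By \eqref{eq:edge}, the replacement does not decrease the form unless $f$ has opposite signs at the two ends. For a small link of net $\nu_e$, cutting shows that the decrease is at most
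\begin{equation}\label{eq:loss}
\nu_e\sec^2\!\delta\;f(x)^2,\qquad\text{where $x$ is either end.}
\end{equation}

\emph{Angles.} The net of each remaining rung, and of a crossing tripod, will be \emph{placed} at its ends. The angle of an end is its payment plus the amount placed there. Consider the parent edge $e$ of a vertex $x$ outside the frame. Let $\alpha$ be the sum of the angles of the ends beyond $x$, minus the length of the forest beyond $x$. Give $e$ the angle $\pi-\alpha$ at $x$ and the angle $\alpha-l_e$ at the parent.

The angles at $x$ then add up to $\pi$. The amounts placed in a branch of $F$ add up to its angle at the frame or at the terminal. If this sum is acute then $l_e\le\alpha<\frac\pi2+D(x)<\pi$. In that case Lemma \ref{lem:ext} applies to the edges outside the frame, with the terminals and the vertices of the frame fixed.

A finer estimate is available when the frame lies on the side of $u$ and all links ending in $T_v$ have been cut. Let $\nu_i$ be the amounts placed at the stubs of $T_v$. At each point of $T_v$ put $R=\sum\tan\gamma_i$. The sum is over the stubs beyond the point, and $\gamma_i$ is $\nu_i$ plus the payment of that stub for the path from $v$ to the point. Then $R'\le1+R^2$ along the edges. By \eqref{eq:ric} there is $f$ with $f(v)=-1$ and $-1\le f<0$ for which
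\begin{equation}\label{eq:fine}
\text{$T_v$ and its stubs contribute at most }\sum\tan\nu_i .
\end{equation}

\begin{lem}\label{lem:final}
Let $f(u)=1$, $f(v)=-1$ and $f\ge-1$, and assume that $f$ does not have opposite signs at the ends of any chord. Let $Z$ be acute with $2Z\ge t+50\delta$. Then $\tilde Q(f)>-t-tZ^2/6$. If also $t\le Z$, then
\[
\tilde Q(f)>\tan(Z-t)-\tan Z .
\]
\end{lem}

\begin{proof}
Use \eqref{eq:loss} at the negative end. Then \eqref{eq:pos} gives $\tilde Q(f)+t+\rho\tan^2\delta+\eta>0$. By \eqref{eq:t}, $\delta\le Z/25$ and $t\le2Z$, we have $\rho\tan^2\delta+\eta\le tZ^2/6$. Finally $\tan Z-\tan(Z-t)\ge t+tZ^2/3$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:two}}

If there is neither a chord nor an inner tripod, then $H$ splits. Indeed, the centre of a crossing tripod can be added to the tree containing exactly one of its ends. In each of the five cases below we reach a contradiction. What remains outside these cases is shown to split.

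\medskip\noindent\emph{Case 1: there is an inner tripod.}
Say its ends are in $T_u$. Keep it and call the frame $N$. By \eqref{eq:tripod}, $\Lambda<\pi/2$. Place the nets of all rungs in $T_v$. By Lemma \ref{lem:forest}(2) all rungs have acute deficits. So Lemma \ref{lem:ext} extends a positive function on $N$, together with $f(v)=-1$, to a function with $f\ge0$ on $T_u$ and $-1\le f\le0$ on $T_v$. The part outside $N$ contributes at most $\tan\nu\le\tan(\Lambda-t)$. To contradict Lemma \ref{lem:final} with $Z=\Lambda$, it suffices to find $f>0$ on $N$ with $f(u)=1$ and $Q(f)\le-\tan\Lambda$.

Before collapsing, $g$ is a positive supersolution on $N$, since the omitted half-edges are ascents. So $Q$ is positive definite on the functions on $N$ vanishing at $u$, and this persists after collapsing. Suppress the non-terminal vertices of degree two, and let $f$ be the positive solution on $N$ with the single terminal $u$. Now use the angles of $f$. We have $Q(f)=-\sum\cot\gamma$, summed over the half-edges at $u$, and \eqref{eq:total} gives $\sum\sigma_x=\pi-\Lambda$. We need one angle at $u$ to be at most $\frac\pi2-\Lambda$.

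If $f$ has a peak, this follows from Lemma \ref{lem:slack}. Otherwise the cycle through $e_1$ and $e_2$ contains an edge $e$ with two ascents. This edge is part of one of the paths from $w$ to $u$ starting with $e_1$ or $e_2$. Both paths are shorter than $\pi/2$, so $\phi_e>\pi/2$. As $e$ is neither a loop nor a bridge, $u$ has a half-edge outside $e$, say of angle $\gamma$. Lemma \ref{lem:slack} gives $\pi-\Lambda\ge\phi_e+\gamma$, as required.

\medskip\noindent\emph{Case 2: there is no inner tripod, and both trees have chords.}
Keep one chord in each tree. After fixing the small links, collapse all other chords that are not small and treat them as special. Let the two cycles have lengths $\ell,\ell'$ and put $\lambda=\ell/(\ell+\ell')$. By \eqref{eq:short} and \eqref{eq:budget},
\[
\nu+t<\tfrac12(\ell+\ell').
\]
Place the fraction $\lambda$ of each net in $T_u$ and the rest in $T_v$. For a crossing tripod use the ends $x_1,x_2$; its angles at $w$ are then nonnegative by \eqref{eq:tripod}. Apply Lemma \ref{lem:ext}, with $f$ positive on the first lasso and negative on the second.

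The loss \eqref{eq:loss} occurs only for links whose ends lead to different lassos. Charge it to the two lassos in the proportion $\lambda:1-\lambda$, and do the same with the term $(P_++\eta)f(u)^2$. The first lasso then carries terms $R_if(x_i)^2$ with
\[
\sum2\arctan(R_i/2)\le\lambda\bigl(2\nu+\rho\sec^2\delta+P_++\eta\bigr)\le2\lambda(\nu+t)<\ell,
\]
where we used \eqref{eq:t} and $t<\pi$. The second lasso is treated in the same way. Lemma \ref{lem:lasso}(3) makes both contributions negative. Normalizing so that $f(u)=1=-f(v)$ contradicts \eqref{eq:pos}.

\medskip
From now on there is no inner tripod and all chords lie in $T_u$. Let $b$ be the crossing tripod if there is one, and otherwise a rung of largest deficit, if any. Let $x\in T_u$ and $x'\in T_v$ be its ends. For the tripod these are $x_1,x_2$ in the appropriate order. We keep one chord $c$. If possible, we choose it so that it does not have exactly one end beyond $x$. The link ends in $T_u$ will always have acute angles, so Lemma \ref{lem:ext} gives $f\ge0$ on $T_u$.

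\medskip\noindent\emph{Case 3: there is no tripod, and all rungs have deficits smaller than $\ell/2$.}
Cut the rungs, placing their nets $\nu_i$ in $T_v$. Put $Z=\ell/2+s$, so that $2Z\ge\Lambda>t+50\delta$. By \eqref{eq:fine} and Lemma \ref{lem:lasso}(1) with $p=u$,
\[
\tilde Q(f)\le\sum\tan\nu_i-\tan(\ell/2)-\tan Z .
\]
Here $\nu_i\le\ell/2$ and $\sum\nu_i\le\ell/2+Z-t$. The function $\tau(\xi)=\tan\xi-\xi$ is convex and increasing, and $\tau(0)=0$. Hence $\sum\tau(\nu_i)\le\tau(\ell/2)+\tau((Z-t)_+)$, and
\[
\tilde Q(f)\le-t-\min(t,Z)Z^2/3\le-t-tZ^2/6 .
\]
This contradicts Lemma \ref{lem:final}.

\medskip
In the remaining cases we exempt the ends $x,x'$ of $b$. The net of $b$ is then at least $\ell/2$. Let $p$ be the first vertex of the frame on the path from $x$ to $u$, and take $l_1,l_2,X,Y$ from Lemma \ref{lem:lasso}. Note that $l_1\le D(p)$. A \emph{partner} is either of the following:
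\begin{itemize}
\item a non-exempt end of a rung or of the tripod whose path to $u$ first meets the frame at $p$;
\item an end beyond $p$ of a chord other than $c$.
\end{itemize}

\medskip\noindent\emph{Case 4: $p$ is on the stem, or there is a partner.}
If $p$ is on the stem then $l_1=0$. Otherwise make the link of a partner special. The partner does not pay for the path from $p$ to $u$. So the net of its link is at least $l_1$, and it is at least $\frac\pi2+l_1$ for the tripod. For a partner of the first kind, place $l_1$ at this end. The net of a chord is never placed.

Place $X$ at the end $x$ of $b$, and place all that remains of the nets of rungs and of the tripod in $T_v$, using the end $x'$ for $b$. Put $Z=Y+s$, which is acute by \eqref{eq:short}. By \eqref{eq:budget}, the total placed in $T_v$ is smaller than $\Lambda-t-X-l_1=Z-t$, and also $Z>t+50\delta$. In particular $b$ can be cut.

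Leave the stub of angle $X$ out of the angle sums, and apply Lemma \ref{lem:ext}. Since $0\le f(x)\le f(p)$, this stub contributes at most $\tan X\,f(p)^2$. Therefore everything outside the frame contributes at most
\[
(\tan X+\tan l_1)f(p)^2+\tan(Z-t).
\]
Lemma \ref{lem:lasso}(1) gives $\tilde Q(f)\le\tan(Z-t)-\tan Z$, contrary to Lemma \ref{lem:final}.

\medskip
Suppose now that $p$ is not on the stem and there is no partner. Then $x=p$, since there are at least two ends beyond $x$. Moreover $x$ has degree three and lies on no collapsed path. Exactly one end of $c$ is beyond $x$, and by the choice of $c$ the same holds for every chord. Another chord would give a partner, so $c$ is the only chord.

If $b$ is a rung, move $x$ to $T_v$. If $b$ is the tripod and $y\in T_u$, move both $x$ and $w$ to $T_v$. This breaks the only cycle on the side of $u$ without disconnecting that side, and it creates no cycle on the side of $v$. So $H$ splits. One configuration remains.

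\medskip\noindent\emph{Case 5: $b$ is the tripod, $y\in T_v$, and $x$ is a vertex of degree three on the cycle of the only chord, not on the stem.}
Denote the edges $wx$ and $wx'$ by $e$ and $e'$. We have
\begin{equation}\label{eq:five}
\phi_e,\phi_{e'}\ge\tfrac\pi2,\qquad\Phi\ge\tfrac\pi2+D(x)+D(y),\qquad D(x)<\tfrac\pi2,\qquad l_2<\pi .
\end{equation}
We first arrange that one of the following holds:
\begin{itemize}
\item[(i)] some rung has an end beyond $x$;
\item[(ii)] $D(x)+D(y)<\min(\phi_j,\frac\pi2)$.
\end{itemize}
If $\gamma_j(w)\ge D(x)$, then (ii) follows from Lemma \ref{lem:forest}(2),(3). So assume that $\gamma_j(w)<D(x)$ and that (i) fails. Then $c$ ends at $x$. Let $a,a'$ be the values of the descents $e,e'$ at $w$. By \eqref{eq:kirch} at $x$ and at $w$,
\[
\cot\gamma_c(x)+\cot\gamma_e(x)<\cot D(x)<\cot\gamma_j(w)=\cot a+\cot a'.
\]
Since $\gamma_e(x)<a$, this gives $\gamma_c(x)>a'>D(x')+l_{e'}$.

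Now exchange the roles of the two trees. Put $w$ into the forest as a child of $x'$ and keep the chord $j$. Remove $x$ from the forest and regard it as the centre of the tripod, so that $c$ takes the role of $j$. Let $y_c$ be the other end of $c$. The new depth of $w$ is smaller than $\gamma_c(x)$, so
\[
D(w)+D(y_c)<\phi_c<\pi/2
\]
by Lemma \ref{lem:forest}(2). This is (ii) for the new roles. The new tripod has deficit at least $\sigma_x+\gamma_e(w)+\gamma_c(y_c)$, which is at least $D(w)+\frac\pi2+D(y_c)$ by Lemma \ref{lem:slack}. The arc through $j$ has length at most $l_j+D(y)<\pi$. So \eqref{eq:five} holds for the new roles as well, and we return to the original notation. The argument below does not use \eqref{eq:short}.

Put $A=l_1+s\le D(x)$, so that $\Lambda=l_2+A$. The tripod has net at least $\frac\pi2+A$. By \eqref{eq:budget} the other nets counted in $\nu$ add up to less than $l_2-\frac\pi2-t\le X-t$. In particular $X>t+50\delta$.

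The rungs have acute deficits by Lemma \ref{lem:forest}(2). Cut them, placing their nets in $T_v$. Place $Y$ at the end $x$ of the tripod. If (i) holds, make that rung special, and note that its net is at least $A$. Otherwise place $A$ at $y$, which is permitted by (ii). Place the rest of the net of the tripod at $x'$. In both alternatives this rest is positive and smaller than $\Lambda-t-Y-A=X-t$. So the tripod can be cut.

The amounts $\nu_i$ placed in $T_v$ are each at most $\max(A,X-t)$, and their sum is at most $A+X-t$. By convexity, $\sum\tan\nu_i\le\tan A+\tan(X-t)$. Now \eqref{eq:fine} and Lemma \ref{lem:lasso}(2) give $\tilde Q(f)\le\tan(X-t)-\tan X$. This contradicts Lemma \ref{lem:final} with $Z=X$ and completes the proof. \qed

\section{Reduction to two terminals}\label{sec:reduction}

In the next two lemmata $\Gamma$ runs through a sequence of metric graphs with $\beta\to\infty$. All degrees are at least three, all edges are shorter than $\pi$, and
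\begin{equation}\label{eq:beat}
k_1>1,\qquad L>\pi\beta .
\end{equation}
The first lemma compares $\Gamma$ with its universal cover, as in proofs of the Alon--Boppana bound; see \cite{Fr93}.

\begin{lem}\label{lem:long}
At least $(1-o(1))\beta$ edges have deficit $o(1)$.
\end{lem}

\begin{proof}
By inserting very short edges we may assume that $\Gamma$ is cubic, with $2\beta-2$ vertices. For a directed edge $e$, let $e',e''$ be the directed edges which end where $e$ starts, other than the reverse of $e$. As long as the values stay below $\pi$, define
\[
a_0(e)=l_e,\qquad b_r(e)=\arccot\bigl(\cot a_r(e')+\cot a_r(e'')\bigr),\qquad a_{r+1}(e)=l_e+b_r(e).
\]
In the universal cover, consider $e$ and the tree of depth $r$ preceding it. The number $a_r(e)$ is the Pr\"ufer angle, at the end of $e$, of the solution which vanishes at the far leaves of this tree.

Fix $r_0$. If some $a_r(e)$ with $r\le r_0$ reaches $\pi$, this solution vanishes again on $e$. We obtain a compactly supported $\tilde f$ on the cover with $Q(\tilde f)=0$. Summing over fibres, $f=(\sum\tilde f^2)^{1/2}$ satisfies $Q(f)\le0$ and is supported within $r_0+1$ edges of $e$. By \eqref{eq:index} any two such supports meet. Hence the recursion runs up to $r_0$ on all but $O_{r_0}(1)$ edges.

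Since $a_r$ increases with $r$, some $r<r_0$ has $\sum_e(a_{r+1}-a_r)=O(\beta/r_0)$. At a vertex $x$ let $A_1\le A_2\le A_3$ be the values of $a_r$ on the incoming edges, and let $B_i$ be the values of $b_r$ on their reverses. Put $G_x=\sum(A_i-B_i)$. Letting $r_0\to\infty$ slowly and summing the recursion gives
\begin{equation}\label{eq:G}
2\pi\beta<2L=\sum_xG_x+o(\beta).
\end{equation}

If $A_3<\pi/2$, then $A_1-B_3\le\frac\pi2-A_2$ and $A_2-B_1\le A_2$. Adding the cyclic shifts of these inequalities gives $G_x\le3\pi/4$. If $A_3\ge\pi/2$, then $A_1\le B_2$ and $A_2\le B_1$, so $G_x\le A_3-B_3<\pi$. By \eqref{eq:G} we conclude that $G_x\to\pi$ for all but $o(\beta)$ vertices.

At these vertices $A_3\to\pi$ and $B_3\to0$, whence $A_1\to0$. Also $B_2-A_1\to0$ and $B_1-A_2\to0$. Since $\cot B_1-\cot A_2\to-\infty$, the angle $A_2$ approaches $\{0,\pi\}$, and therefore so do all six angles. Thus all but $o(\beta)$ edges have length within $o(1)$ of $0$ or of $\pi$. The claim follows from $L>\pi\beta$.
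\end{proof}

Call the edges given by the lemma \emph{long}, and list their deficits as $\phi_1\ge\dots\ge\phi_m$. Thus $\phi_1=o(1)$. Let $\mu$ be the measure on the vertices in which each half-edge has mass $\cot(\phi_e/2)$, and let $M$ be its total mass. For functions given at the vertices, \eqref{eq:edge} yields $Q(1,\psi)=-\mu(\psi)$. By \eqref{eq:index},
\begin{equation}\label{eq:mu}
Q(\psi)\ge-\mu(\psi)^2/M .
\end{equation}

Let $U$ be a component of the graph left by deleting the long edges. Then $Q(1_U)\le-(\frac12-o(1))\mu(U)$, so $\mu(U)\ge(\frac12-o(1))M$. Hence there are at most two components, and $m\le\beta+1$. Choose a spanning tree in each and call their union $T$. Only $o(\beta)$ edges are neither long nor in $T$. Bound their number by some $n>K$ with $n\to\infty$ and $n=o(m)$.

Put $S=\sum_{i>K}\phi_i$. Since the harmonic series diverges, there is $q$ with
\begin{equation}\label{eq:q}
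n\le q\le\sqrt{nm},\qquad q\phi_q=o(S).
\end{equation}
Call the long edges of index $i>q$ \emph{very long}, and put $S_q=\sum_{i>q}\phi_i$.

\begin{lem}\label{lem:bundle}
By contracting a set of length at most $\frac12S_q+o(S)$, containing no part of a long edge, we obtain a graph $\Gamma_1$ with the following properties. All but $O(q)$ of its edges are very long edges joining the same two vertices $u,v$, where possibly $u=v$. All its edges are longer than $2\phi_q$.
\end{lem}

\begin{proof}
Choose a set $W$ of $O(q)$ vertices as follows. It meets each tree of $T$, and it contains the ends of all edges which are neither very long nor in $T$. Each component $U$ of $T-W$ has $\mu(U)\le M/q$. Finally, $W$ contains the branch points of the subforest of $T$ which it spans. This subforest, the \emph{spine}, consists of $O(q)$ paths between vertices of $W$.

Let a very long edge of deficit $\phi_i$ have ends $x,y$. Let $\psi\ge0$ be the piecewise linear function on $T$ which vanishes on $W$ and has unit sources at $x$ and $y$. Put $R=\psi(x)+\psi(y)=\int_T\psi'^2$. The support of $\psi$ meets at most two components of $T-W$, so \eqref{eq:mu} and the Cauchy--Schwarz inequality give
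\[
0\le Q(\psi)+\tfrac2q\,\mu(\psi^2)\le R-(1-o(1))R^2/\phi_i .
\]
The second inequality comes from \eqref{eq:edge}. The edges of $T$ contribute at most $R$, and all very long edges contribute nonpositive terms. Hence $R\le(1+o(1))\phi_i$.

Let $p(x)$ be the distance in $T$ from $x$ to the spine, and let $r(x)$ be the distance along the spine from there to $W$. Then $\psi(x)\ge p(x)+r(x)/2$, and likewise for $y$. So
\[
p(x)+p(y)\le(1+o(1))\phi_i,\qquad r(x),r(y)\le3\phi_q .
\]
As all degrees are at least three, every edge of $T$ outside the spine has at least two ends of very long edges beyond it. These edges of $T$ therefore have total length at most $(\frac12+o(1))S_q$. For the same reason every vertex of the spine is within $3\phi_q$ of $W$.

Contract $T$ outside the spine, and contract the part of the spine within $3\phi_q$ of $W$. Only $O(q)$ edges remain besides the very long ones. Contract those of length at most $2\phi_q$ and call the result $\Gamma_1$. By \eqref{eq:q} the contracted length is as claimed. Comparing $L>\pi\beta$ with $m\le\beta+1$ also gives $S_q=O(q)$.

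Colour the vertices of $\Gamma_1$ with two colours, and give them the values $f_0$ or $f_1$ accordingly. On edges that are not very long, let $f$ fall linearly to zero within distance $\phi_q$ of each end. Then
\[
\phi_q\,Q(f)\le O(q)(f_0^2+f_1^2)-(1-o(1))\sum_{\text{very long }xy}\bigl(f(x)+f(y)\bigr)^2 .
\]
There are three types of very long edges, according to the colours of their ends. Any two of the linear forms $2f_0$, $f_0+f_1$, $2f_1$ are independent. By \eqref{eq:index}, all but $O(q)$ very long edges must have the same type, whatever the colouring. In a random colouring, two non-parallel edges have different types with probability at least $\frac12$. So there are only $O(qm)$ non-parallel pairs, and all but $O(q)$ very long edges are parallel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bounds are Examples \ref{ex:stower} and \ref{ex:mandarin}. It suffices to show that a leafless $\G$ with large $\beta$ and $k^*(\G)>\pi\beta$ is dual Hamiltonian. Indeed, a graph with a loop is not dual Hamiltonian, so attaching a loop of length zero then gives $k^*(\G)\le\pi(\beta+1)$ in all cases.

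Suppress the vertices of degree two. By continuity and scaling, choose positive lengths such that \eqref{eq:beat} holds and no edge has length exactly $\pi$.

Suppose an edge is longer than $\pi$. Let $u$ be one of its ends and let $v$ be its point at distance $\pi$ from $u$ along the edge. Let $H$ be $\Gamma$ without the segment between them. A function on $H$ with $f(u)=-f(v)$ extends over the segment by $f(u)\cos\xi$ without changing $Q$. The extension is $Q$-orthogonal to the function $\sin\xi$ supported on the segment, whose form is zero. So \eqref{eq:index} gives \eqref{eq:pos} with $P=0$. As $d=\pi(\beta+1)-L<\pi$, the graph $H$ splits, and $\G$ is dual Hamiltonian.

We may therefore consider a sequence as in Lemma \ref{lem:bundle}. Call the parallel very long edges the \emph{bundle}, and let $S'$ be their total deficit. By \eqref{eq:q}, $S'\ge S_q-o(S)$. In $\Gamma_1$ take $u$, $v$ and the initial segments of length $\phi_q$ of all half-edges at $u,v$ outside the bundle. Let $\Omega\subset\Gamma$ be the preimage of this set. Its length satisfies $|\Omega|\le\frac12S_q+o(S)$. Form $H$ from $\Gamma$ by contracting $\Omega$ and deleting the bundle. Put
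\[
P=S'-|\Omega|\ge\tfrac12S_q-o(S).
\]

Let $\chi$ equal $1$ on the preimages of $u$ and $v$, fall linearly to zero along the initial segments, be the minimizer on the bundle, and vanish elsewhere. Since $q=o(m)$, eventually $Q(\chi)\le-m/\phi_q$.

Let $f\ne0$ be a function on $H$ with $f(u)=-f(v)$. Lift it to $\hat f$ on $\Gamma$, taking the minimizer on the bundle. On each edge of the bundle $\hat f$ is odd and $\chi$ is even. Hence $|Q(\hat f,\chi)|\le|\Omega|\,|f(u)|$, and
\[
Q(\hat f)=Q(f)+\Bigl(\sum_{\text{bundle}}2\tan\frac{\phi_i}2-|\Omega|\Bigr)f(u)^2 .
\]
By \eqref{eq:index} we have $Q(\hat f)>Q(\hat f,\chi)^2/Q(\chi)$. Therefore
\begin{equation}\label{eq:reduced}
Q(f)+(P+\eta')f(u)^2>0,\qquad\eta'=O(S\phi_q^2+S^2\phi_q/m)=o(S^3).
\end{equation}
In particular $Q$ is positive definite on the functions vanishing at $u$ and $v$.

Let $\beta(\Omega)$ be the number of independent cycles in $\Omega$. Counting edges and vertices gives
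\begin{equation}\label{eq:count}
\pi>\pi(\beta+1)-L=\sum_{e\in H}\phi_e-\pi(V_H-2)+P+\pi\beta(\Omega).
\end{equation}
The long edges of index $i\le q$ survive in $H$, with deficits between $\phi_i$ and $3\phi_i$. If $u=v$ or $\beta(\Omega)>0$, then Lemma \ref{lem:slack} shows that the right side of \eqref{eq:count} is at least
\[
\pi+\tfrac12(S-S_q)+P\ge\pi+\bigl(\tfrac12-o(1)\bigr)S,
\]
which is impossible. So $u\ne v$, the set $\Omega$ is a forest, and $d+P<\pi$.

Finally $\Sigma\ge S-S_q$, so $\Sigma+2P\ge(1-o(1))S$, while $P\ge-o(S)$. For large $\beta$ this gives $P\ge-\eps\Sigma$ and $\eta'\le\eps(\Sigma+P_+)^3$. By \eqref{eq:reduced} and Proposition \ref{prop:two}, $H$ splits. The bundle joins the two trees, so $\G$ is dual Hamiltonian.
\end{proof}

\section{Graphs with leaves}\label{sec:leaves}

\begin{proof}[Proof of Theorem \ref{thm:leaves}]
Scale $\Gamma$ so that $k_1>1$. We bound $L$ from above. Let $\Gamma_0$, of length $L_0$, be the leafless graph obtained by removing all pendant trees. Let $\theta$ be the largest distance from a leaf to $\Gamma_0$.

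Suppose first that $\theta\ge\pi/2$. Then some branch of a pendant tree, cut off at a point $x$, has lowest eigenvalue at most $1$ with a Dirichlet condition at $x$. For a minimal such branch the eigenvalue equals $1$. By \eqref{eq:index} we get $Q\ge0$ on all functions vanishing at $x$. Shrink $\Gamma$ slightly and apply \eqref{eq:total} with the single terminal $x$. Leaves have $\sigma=-\pi/2$ and all other vertices have $\sigma\ge0$. Hence $L\le\pi(\beta+E_l/2)$.

Now let $\theta<\pi/2$, and note that $L\le L_0+E_l\theta$. Contracting the pendant trees gives $k_1(\Gamma_0)>1$. If $\G$ is not dual Hamiltonian, Theorem \ref{thm:main} yields $L_0\le\pi\beta$, so again $L\le\pi(\beta+E_l/2)$.

In general, contract the pendant trees except for one path of length $\theta$. Replace this path by a loop of length $\ell<\pi$, where $2\tan(\ell/2)=\tan\theta$. Given the value at the point of attachment, the minimum of $Q$ is the same on the path and on the loop. So \eqref{eq:index} persists. The new graph is leafless and is not dual Hamiltonian, hence $L_0+\ell\le\pi(\beta+1)$. With $\omega=\frac\pi2-\theta$ we obtain
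\[
L-\pi\Bigl(\beta+\frac{E_l}2\Bigr)\le2\arctan(2\tan\omega)-E_l\,\omega .
\]
For $E_l\ge4$ the right side is nonpositive. For $E_l=1$ it is at most $\pi/2$, since $\theta\le\ell$. For $E_l=2$ its maximum is $4\arctan\sqrt2-\pi$, attained at $\tan^2\omega=\frac12$. For $E_l=3$ its maximum is $0.211\ldots$, attained at $\tan^2\omega=\frac18$.

The lower bounds in (1) and (2) are Examples \ref{ex:stower} and \ref{ex:mandarin}. In Example \ref{ex:two}, restrict $Q$ to the functions with $f(u)=-f(v)$. The edges of length $\pi$ then make nonnegative contributions. With $\theta=\arctan\sqrt2$, the other four edges contribute at least
\[
(2\cot\theta-\tan\theta)\bigl(f(u)^2+f(w)^2\bigr)=0.
\]
This subspace has codimension one, so $k_1\ge1$, which completes (3).
\end{proof}

\section{Summary}

For leafless graphs with many cycles, the maximization problem has an answer of the same form as the minimization problem solved in \cite{BL}. There are two possible values, and a combinatorial property chooses between them. For the infimum this property is the presence of a bridge. For the supremum it is the existence of a division into two induced trees.

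Supremizers need not be unique. Join $u$ to $v$ by $\beta-2\ge2$ edges of length $\pi$. Join a third vertex to $u$ by edges of lengths $l_1,l_2\in(0,\pi)$, and to $v$ by edges of lengths $\pi-l_1,\pi-l_2$. When $f(u)=-f(v)$, the four terms \eqref{eq:edge} cancel, so $k_1\ge1$. This graph has $L=\pi\beta$ and is not dual Hamiltonian. For $\beta\ge\beta_0$ it therefore carries a two-parameter family of supremizers. This explains why the estimates of Section \ref{sec:two} have to be exact.

Two questions remain open. We have not computed $\beta_0$, and we expect Theorem \ref{thm:main} to hold for all $\beta\ge2$. The proof already covers every such $\beta$ for metrics with $k_1l_e>\pi$ on some edge. Also, we have not determined $k^*$ for all dual Hamiltonian graphs with two or three leaves. We expect that the stower is a supremizer in these cases, unless the graph has two leaves and contracts to that of Example \ref{ex:two}.

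\begin{thebibliography}{99}

\bibitem{AB} L. Alon and R. Band, \emph{Neumann domains on quantum graphs}, Ann. Henri Poincar\'e 22 (2021).

\bibitem{Ari} S. Ariturk, \emph{Eigenvalue estimates on quantum graphs}, arXiv:1609.07471.

\bibitem{BL} R. Band and G. L\'evy, \emph{Quantum graphs which optimize the spectral gap}, Ann. Henri Poincar\'e 18 (2017); arXiv:1608.00520.

\bibitem{BKKM} G. Berkolaiko, J. B. Kennedy, P. Kurasov and D. Mugnolo, \emph{Edge connectivity and the spectral gap of combinatorial and quantum graphs}, J. Phys. A 50 (2017); arXiv:1702.05264.

\bibitem{Surg} G. Berkolaiko, J. B. Kennedy, P. Kurasov and D. Mugnolo, \emph{Surgery principles for the spectral analysis of quantum graphs}, Trans. Amer. Math. Soc. 372 (2019).

\bibitem{BK} G. Berkolaiko and P. Kuchment, \emph{Introduction to Quantum Graphs}, Amer. Math. Soc., 2013.

\bibitem{BLS} G. Berkolaiko, Y. Latushkin and S. Sukhtaiev, \emph{Limits of quantum graph operators with shrinking edges}, Adv. Math. 352 (2019); arXiv:1806.00561.

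\bibitem{Cao} D. H. Cao, \emph{Geodesic nets via eigenvalue optimisation}, arXiv:2508.16331.

\bibitem{Fri} L. Friedlander, \emph{Extremal properties of eigenvalues for a metric graph}, Ann. Inst. Fourier 55 (2005).

\bibitem{Fr93} J. Friedman, \emph{Some geometric aspects of graphs and their eigenfunctions}, Duke Math. J. 69 (1993).

\bibitem{Jae} F. Jaeger, \emph{On vertex-induced forests in cubic graphs}, Proc. Fifth Southeastern Conference on Combinatorics, Graph Theory and Computing, 1974.

\bibitem{KKMM} J. B. Kennedy, P. Kurasov, G. Malenov\'a and D. Mugnolo, \emph{On the spectral gap of a quantum graph}, Ann. Henri Poincar\'e 17 (2016); arXiv:1504.01962.

\bibitem{Nic} S. Nicaise, \emph{Spectre des r\'eseaux topologiques finis}, Bull. Sci. Math. 111 (1987).

\bibitem{Plu} M. Pl\"umer, \emph{Upper eigenvalue bounds for the Kirchhoff Laplacian on embedded metric graphs}, arXiv:2004.03230.

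\bibitem{VBFM} D. Van Dyck, G. Brinkmann, V. Fack and B. D. McKay, \emph{To be or not to be Yutsis: algorithms for the decision problem}, Comput. Phys. Commun. 173 (2005).

\end{thebibliography}

\end{document}
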